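# Finding the Best Arm with Bounded Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a decision maker who faces an $N$-armed bandit and whose memory has $M$ states. Cover and Hellman (1970) solved the two-armed problem, and we address every $N$. Suppose first that exactly one arm is good and each memory state prescribes an arm. We derive the exact optimal value for all priors and memory sizes. The best automaton chooses by a logit rule whose weights follow a square-root formula, like an optimally biased, rationally inattentive expert. We then allow arbitrary rewards in $[0,1]$ and automata that randomize over arms. Keeping long-run regret below $\varepsilon$ takes $Nw_N/(4\varepsilon)+O(N\log N)$ states, where $w_Ne^{1+w_N}=N-1$ and the remainder is uniform in $\varepsilon$. The lower bound rests on a new perturbation inequality for Markov chains.

**JEL codes:** C44, D83, D91.

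## 1 Introduction

How much memory does it take to find the best of $N$ alternatives by trial and error? For two alternatives, the question goes back to Robbins (1956), and Cover and Hellman (1970) answered it for time-invariant automata. Their argument ranks memory states by a single likelihood ratio. With three or more arms no such ranking exists, and to our knowledge neither the best automaton nor the number of states it needs has been determined.

We approach the problem through an idea from the theory of delegation. Ilinov, Matveenko, Senkov and Starkov (2022) study a principal who selects the prior of a rationally inattentive expert. They show that her choice amounts to picking the baseline weights of a logit rule, that all weights can be implemented, and that the best weights are governed by the square root of her own prior. We show that the designer of an automaton faces the same problem. The baseline weights are the frequencies with which the automaton would pull each arm if all arms were bad. Memory plays the role of attention: the more states an arm receives, the further its weight can rise when it is good.

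Our first result concerns *pure* machines, in which each memory state prescribes one arm while transitions may be random. When exactly one arm is good, we find the optimal value and a family of machines approaching it, for every number of arms, prior, and memory size (Theorem 1). Two features arise that are absent with two identical arms. An arm that is hard to evaluate can become a default that uses a single state (Corollary 1). And when arms are plentiful, $M$ states can handle only on the order of $M/\log M$ of them (Corollary 2).

Our second result covers all machines, including those that randomize over arms, and all reward distributions on $[0,1]$. It determines the number of states needed for regret $\varepsilon$ up to an additive term that does not depend on $\varepsilon$ (Theorem 2). The obstacle is that a state which randomizes can serve many arms at once. We overcome it by viewing the machine as an electrical network. The network divides a fixed budget of $M-1$ among the arms, and each arm's share limits its logit weight.

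The closest work is Liu and Halpern (2020), who study the $N$-armed problem for the same class of automata. They prove that every automaton has positive regret, name efficient use of states as a goal, and propose protocols that they evaluate by simulation. Theorem 2 gives the quantitative limit and a machine that essentially meets it. Geiger, Eloy and Wyart (2021) analyze a two-armed "column of confidence" policy, conjecture its optimality in their random-access model, and suggest a star of columns for more hypotheses. That architecture, which resembles the automata of Tsetlin (1961), is the one we use. Our contribution is to tune it and to prove that nothing does better. Börgers and Morales (2004) solve a discounted two-armed example with very few states. Work on bandits in small space, such as Liau et al. (2018), counts words of memory rather than states.

A related literature studies an observer who cannot choose what to sample. Hellman and Cover (1970) and Wilson (2014) treat two hypotheses. Chandrasekaran and Lakshmanan (1978) and Leung (2020) obtain partial results for more, and Leung shows that ignoring some hypotheses can be optimal. Berg, Ordentlich and Shayevitz (2024) survey the area.

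Section 2 sets up the model and reduces it to a logit problem. Section 3 illustrates the reduction with two arms, and Section 4 solves the general case. Section 5 turns to machines that randomize over arms and to unknown rewards. Section 6 discusses scope and Section 7 concludes. All proofs are in the Appendix.

## 2 Model

### 2.1 The Setup

There are $N\ge2$ arms. Exactly one of them, $\omega$, is good, and $\omega$ is drawn once from a prior $\mu$ with full support. Pulling arm $i$ yields a signal with distribution $g_i$ if $i=\omega$ and $b_i$ otherwise, independently across periods. The distributions $g_i\neq b_i$ have the same finite support. Let $\overline r_i>1$ and $\underline r_i<1$ be the largest and smallest values of $g_i(y)/b_i(y)$, and let $\gamma_i=\log(\overline r_i/\underline r_i)$. We call the arms *identical* if $(g_i,b_i)$ does not depend on $i$.

**Definition (Machine).** A machine consists of a finite set of states, an initial distribution, an action rule $\alpha(i\mid s)$, and a transition rule $\tau(t\mid s,i,y)$. In state $s$ it pulls arm $i$ with probability $\alpha(i\mid s)$, observes $y$, and moves to state $t$ with probability $\tau(t\mid s,i,y)$. It is *pure* if $\alpha$ is deterministic.

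The *hit rate* $\pi_i$ is the long-run expected fraction of periods in which the machine pulls arm $i$ when $\omega=i$. The designer maximizes $\sum_i\mu_i\pi_i$. Let $V(M)$ denote the supremum over pure machines with at most $M$ states, and $\overline V(M)$ the supremum over all machines with at most $M$ states.

### 2.2 Preliminary Analysis

It helps to run the machine in a fictitious *null world* in which every arm is bad. For an irreducible machine, let $\beta_i$ be the frequency of arm $i$ in that world. Making arm $i$ good changes only those transitions that follow a pull of $i$, and this limits how far $\pi_i$ can exceed $\beta_i$. Define
$$
\Lambda(\beta,R)=\frac{R\beta}{1+(R-1)\beta},\qquad R_i(n)=\frac{\overline r_i^{\,n-1}}{\underline r_i^{\,n}}\quad(n\ge1),\qquad R_i(0)=1 .
$$
Thus $\Lambda(\beta,R)$ is the probability whose odds are $R$ times those of $\beta$.

An *allocation* is a vector $n$ of nonnegative integers with $1\le\sum_in_i\le M$. A probability vector $\beta$ is *compatible* with $n$ if $\beta_i=0$ whenever $n_i=0$.

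**Lemma 1.** *If a pure machine assigns $n_i$ states to each arm $i$, then there is a compatible $\beta$ such that $\pi_i\le\Lambda(\beta_i,R_i(n_i))$ for all $i$.*

These bounds can all be approached at once by a *column machine*. Its states are the pairs $(i,k)$ with $1\le k\le n_i$, and it pulls arm $i$ in state $(i,k)$. It moves as follows.

1. After the signal with likelihood ratio $\overline r_i$, it moves to $(i,k+1)$ if $k<n_i$.
2. After the signal with likelihood ratio $\underline r_i$, it steps down with a small probability $\delta$. Stepping down leads to $(i,k-1)$ if $k\geq2$. If $k=1$, it leads to $(j,1)$, with $j$ drawn from a fixed distribution $\psi$.
3. In all other cases it stays where it is.

**Lemma 2.** *For every allocation $n$ and every compatible $\beta$, there are column machines with at most $n_i$ states for each arm $i$ whose hit rates converge to $\Lambda(\beta_i,R_i(n_i))$ for all $i$.*

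The design problem is therefore equivalent to the **relaxed problem**
$$
V(M)=\max_n\ \max_{\beta\text{ compatible with }n}\ \sum_i\mu_i\,\Lambda(\beta_i,R_i(n_i)).\tag{1}
$$
If all $R_i$ equal $e^{1/\lambda}$, the inner maximization is exactly the relaxed problem of the principal in Ilinov et al. (2022). There it arises from the logit rule of Matějka and McKay (2015) with attention cost $\lambda$.

## 3 Binary Case

With two arms, shifting $\beta$ raises the odds of one hit rate and lowers the odds of the other by the same factor. Their product stays at $\Gamma=R_1(n_1)R_2(n_2)$, and the designer picks a point on this frontier.

**Proposition 1.** *Let $N=2$ and $n_1,n_2\geq1$. If $1/\Gamma\le\mu_1/\mu_2\le\Gamma$, the optimal value for this allocation is*
$$
\frac{\Gamma-2\sqrt{\Gamma\mu_1\mu_2}}{\Gamma-1}.
$$
*Otherwise it is $\max\{\mu_1,\mu_2\}$.*

The same expression appears in the testing problem of Hellman and Cover (1970) and in the binary delegation problem of Ilinov et al. (2022). For identical arms with $\overline r=1/\underline r=\ell$ and a uniform prior, it gives $\ell^{M-1}/(\ell^{M-1}+1)$, the value found by Cover and Hellman (1970).

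The random-access policies of Geiger et al. (2021) are pure machines whose states are pairs of a memory value and an arm. Proposition 1 therefore shows that their column policy is optimal in the long-run limit, for any pair of interior Bernoulli parameters.

## 4 Many Arms

### 4.1 The Optimal Machine

For a fixed allocation, problem (1) is concave and separable across arms. Write $z_+=\max\{z,0\}$ and $R_i=R_i(n_i)$.

**Theorem 1.** *For every $N$, $M$, and $\mu$,*
$$
V(M)=\max_n\ \min_{x>0}\left\{x^2+\sum_{i:\,n_i\ge1}\frac{\big(\sqrt{\mu_iR_i}-x\big)_+^2}{R_i-1}\right\}.\tag{2}
$$
*The value is approached by column machines with a maximizing allocation $n$ and null frequencies*
$$
\beta_i=\frac{1}{R_i-1}\left(\frac{\sqrt{\mu_iR_i}}{x}-1\right)_+\qquad(n_i\geq1),\tag{3}
$$
*where $x$ is the unique positive number for which these frequencies sum to one.*

Suppose the $R_i$ share a common value $R$. Then (3) gives the choice probabilities of an inattentive expert with cost $1/\log R$ and prior proportional to $\sqrt{\mu_i}$. This is the optimally biased expert of Ilinov et al. (2022). The arms that are ever pulled form his consideration set in the sense of Caplin, Dean and Leahy (2019).

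The reason for the square root is the same in both problems. Raising $\beta_i$ helps when arm $i$ is good, but it crowds out the good arm in every other case, and the benefit falls off quadratically. The designer therefore favors likely arms less than proportionally.

### 4.2 Properties of the Optimal Machine

Unlike the principal, the designer also decides how to divide attention among the arms. The first corollary describes this choice when memory is large.

**Corollary 1.** *Label the arms so that $\gamma_1\le\gamma_i$ for all $i$. Then*
$$
\lim_{M\to\infty}\frac{-\log(1-V(M))}{M}=\frac1D,\qquad D=\min\Big\{\sum_{i\geq1}\frac1{\gamma_i},\ 2\sum_{i\ge2}\frac1{\gamma_i}\Big\}.
$$

The two terms correspond to two designs. In the first, each arm receives memory in inverse proportion to its informativeness. In the second, the least informative arm receives one state and almost all of the null frequency. It is pulled by default, and any other arm must clear a doubled standard of evidence to displace it. The second design wins when arm 1 is harder to evaluate than all other arms together.

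The next corollary considers the opposite regime, in which arms outnumber states.

**Corollary 2.** *Fix identical arms with $\gamma_i=\gamma$, and let the prior be uniform. As $M\to\infty$ with $N\ge M$,*
$$
V(M)=(1+o(1))\,\frac{\gamma M}{N\log M}.
$$

The machine thus performs like a fully informed agent who is confined to $\gamma M/\log M$ arms. Each of these arms needs a column deep enough to outweigh all of its competitors.

## 5 General Machines

### 5.1 Randomizing over Arms

When a machine randomizes over arms, its states no longer belong to particular arms, and Lemma 1 does not apply. We replace the count of states with a weighted count of transitions.

Let $P$ be an irreducible chain on $m$ states with stationary distribution $\nu$. Define the flows $F_{st}=\nu_sP_{st}$ for $s\ne t$. Give the edge $\{s,t\}$ conductance $(F_{st}+F_{ts})/2$, let $\Omega_{st}$ be the effective resistance between $s$ and $t$ in this network, and set
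$$
\kappa_{st}=F_{st}\,\Omega_{st},\qquad \varphi(a)=\begin{cases}a-1,&a\ge1,\\-\log a,&0<a\le1.\end{cases}
$$

**Lemma 3.** *The weights satisfy $\sum_{s\ne t}\kappa_{st}=2(m-1)$. Let $P'$ be a chain with $P'_{st}=a_{st}P_{st}$ for $s\ne t$, where all $a_{st}>0$, and let $\nu'$ be its stationary distribution. Then $f=\nu'/\nu$ satisfies*
$$
\log\frac{\max_sf_s}{\min_sf_s}\le\sum_{s\ne t}\kappa_{st}\,\varphi(a_{st}).
$$

Entrywise perturbation bounds for stationary distributions are well studied (O'Cinneide, 1993; Thiede, Van Koten and Weare, 2015). Lemma 3 has a combination of properties that we have not found there. It holds for perturbations of any size, its weights depend only on $P$, and their sum depends only on $m$. One set of weights can therefore be used for all $N$ arms.

**Proposition 2.** *Let $\varphi_i=\max\{\overline r_i-1,-\log\underline r_i\}$. For every machine with at most $M$ states, there are a probability vector $\beta$ and real numbers $n_i\ge0$ with $\sum_in_i\le M-1$ such that*
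$$
\pi_i\le\Lambda\big(\beta_i,e^{2\varphi_in_i}\big)\quad\text{for all }i.
$$

Every machine is thus bounded by a logit rule with a divisible memory budget. The bound is most accurate for weak signals. For fixed signals, we complement it by adapting the cut argument of Hellman and Cover (1970).

**Proposition 3.** *Let the arms be identical and let $\ell=\max\{\overline r,1/\underline r\}$. Then*
$$
1-\overline V(M)\ge\ell^{-2M/N}\min_i\mu_i .
$$
*In particular, if $\overline r\,\underline r=1$, then $1-\overline V(M)$ and $1-V(M)$ have the same exponential rate of decay, $\gamma/N$.*

For any identical arms, $2\log\ell\le2\gamma$. Randomizing over arms can therefore at most double the exponent.

### 5.2 Unknown Rewards

We now drop the assumptions that one arm is good and that the distributions are known. Each arm pays independent rewards from an arbitrary distribution on $[0,1]$, and the machine observes the reward. Its *regret* is the largest mean reward less its long-run average expected reward.

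Let $M^*(N,\varepsilon)$ be the least number of states of a machine, pure or not, whose regret is at most $\varepsilon$ for all reward distributions. Let $w_N>0$ solve
$$
w_Ne^{1+w_N}=N-1 .
$$
Then $w_2\approx0.278$, and $w_N=\log N-\log\log N-1+o(1)$ as $N\to\infty$.

**Theorem 2.** *For every $N\ge2$ and $\varepsilon>0$,*
$$
\frac{Nw_N}{4\varepsilon}-\frac{N(1+w_N)}{4}+1\ \le\ M^*(N,\varepsilon)\ \le\ \frac{Nw_N}{4\varepsilon}+2N .
$$
*The upper bound is achieved by a pure column machine. The lower bound holds even if rewards are known to be Bernoulli.*

For example, coming within $0.01$ of the best of ten arms takes between 271 and 295 states. As $\varepsilon\to0$, the ratio of the two bounds tends to one, uniformly in $N$.

The hardest environments have one arm slightly ahead of $N-1$ equal rivals, with all means close to one half. In the null world the typical arm is pulled with frequency $1/N$. Once good, it must displace all its rivals together, which is why the cost per arm grows like $\log N$. Proposition 2 shows that sharing states among arms cannot avoid this cost.

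## 6 Discussion

Theorem 1 is exact for pure machines. For machines that randomize over arms, we determine the memory requirement under unknown rewards, and the error exponent for identical arms with $\overline r\,\underline r=1$. We do not determine $\overline V(M)$ exactly for $N\ge3$. It can exceed $V(M)$, as the formula of Cover and Hellman (1970) shows for two arms with $\overline r>1/\underline r$.

Our criterion is the long-run average, and we place no cost on randomization. As in the two-armed problem, nearly optimal machines leave their most confident states rarely, so they may take a long time to approach their long-run performance. Under discounting, $\delta$ would have to balance accuracy against delay.

Finally, our logit bounds use the fact that a pull of one arm reveals, relative to the null world, only whether that arm is good. For a passive observer, a single signal can bear on all hypotheses at once. Our results do not settle that problem.

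## 7 Conclusion

Designing a finite automaton for an $N$-armed bandit reduces to choosing the weights of a logit rule and dividing memory among the arms. The square-root rule from the theory of optimally biased expertise solves the first part, which yields the exact value of pure machines. An electrical form of the same reduction applies to all machines and shows that regret $\varepsilon$ requires about $Nw_N/(4\varepsilon)$ states. Whether a similar reduction survives discounting is a natural next question.

## A Appendix: Proofs

### A.1 Preliminaries

**Irreducibility.** It suffices to prove Lemma 1 and Propositions 2 and 3 for irreducible machines, for the following reason.

Because $g_i$ and $b_i$ have the same support, the set of reachable states is the same for every $\omega$ and in the null world. Discard the other states. Modify the machine so that, with probability $\xi>0$ in each period, its next state is redrawn from the initial distribution. This preserves purity and makes the chain irreducible in every world.

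The stationary distribution of the modified chain is the Abel average of the original chain's distributions. As $\xi\to0$ it converges to their Cesàro limit, so the hit rates converge. The inequalities to be proved are continuous in $(\pi,\beta,n)$, and $(\beta,n)$ ranges over a compact set. They therefore pass to the limit along a subsequence. Discarding states is harmless because $\Lambda$ increases in $R$ and $R_i$ increases in $n$.

**Notation.** For an irreducible machine, $P$ and $\nu$ denote the transition matrix and stationary distribution in the null world. We write $P^i$ and $\nu^i$ for those under $\omega=i$. Let $\beta_i=\sum_s\nu_s\alpha(i\mid s)$. Note that $\pi_i\le\Lambda(\beta_i,R)$ is equivalent to
$$
\pi_i(1-\beta_i)\le R\,\beta_i(1-\pi_i).\tag{4}
$$

### A.2 Proof of Lemma 1

We use the Markov chain tree theorem. It states that the stationary probability of $s$ in an irreducible chain is proportional to the sum, over spanning trees directed toward $s$, of the product of the transition probabilities on the tree. Counting factors in this formula is a known device (Leighton and Rivest, 1986; Owen and Horowitz, 2023).

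Let $X_s$ and $X^i_s$ be these sums for $P$ and $P^i$, and let $A$ be the set of states that pull arm $i$. If $A$ is empty, then $\pi_i=\beta_i=0$. Otherwise, passing from $P$ to $P^i$ multiplies each transition out of a state in $A$ by a factor in $[\underline r_i,\overline r_i]$ and leaves the other transitions unchanged.

A tree directed toward $s$ has exactly one edge out of each state other than $s$. Hence
$$
X^i_s\le\overline r_i^{\,n_i-1}X_s\quad(s\in A),\qquad X^i_s\ge\underline r_i^{\,n_i}X_s\quad(s\notin A).
$$
Summing over $A$ and over its complement gives (4) with $R=R_i(n_i)$. ∎

### A.3 Proof of Lemma 2

Use only the arms with $\beta_i>0$. In a given world, let $u_i$ and $d_i$ be the probabilities of the two signals on which column $i$ moves up and down. For $\psi$ positive on these arms, the column machine is irreducible and satisfies detailed balance with weights
$$
x(i,k)=\psi_i\,\frac{u_i^{k-1}}{(\delta d_i)^k}.
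$$
Indeed, $x(i,k)u_i=x(i,k+1)\delta d_i$, and $x(i,1)\delta d_i\psi_j=\psi_i\psi_j$ is symmetric in $i$ and $j$. The frequency of arm $i$ is therefore proportional to $\psi_iZ_i$, where
$$
Z_i=\sum_{k=1}^{n_i}\frac{u_i^{k-1}}{(\delta d_i)^k}.\tag{5}
$$
Let $Z_i^g$ and $Z_i^b$ be the values of $Z_i$ when arm $i$ is good and bad, and choose $\psi_i\propto\beta_i/Z_i^b$. Then the null frequencies are $\beta$, and $\pi_i=\Lambda(\beta_i,Z^g_i/Z^b_i)$. As $\delta\to0$, the term $k=n_i$ dominates (5), so $Z^g_i/Z^b_i\to R_i(n_i)$. ∎

### A.4 Proof of Proposition 1

As $\beta$ varies, the pair of hit rates in (1) traces the curve $\pi_1\pi_2=\Gamma(1-\pi_1)(1-\pi_2)$. This curve is parametrized by
$$
\pi_1=\frac{\Gamma-z\sqrt\Gamma}{\Gamma-1},\qquad\pi_2=\frac{\Gamma-\sqrt\Gamma/z}{\Gamma-1},\qquad z\in\big[\Gamma^{-1/2},\Gamma^{1/2}\big].
$$
The designer thus minimizes $\mu_1z+\mu_2/z$. The minimizer is $z=\sqrt{\mu_2/\mu_1}$ if this is feasible, and the nearer endpoint otherwise. Substitution gives the two values. ∎

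### A.5 Proof of Theorem 1

Lemmas 1 and 2 give (1). Fix $n$, an arm with $n_i\ge1$, and $x>0$. For $\beta_i\ge0$, put $v=1+(R_i-1)\beta_i\ge1$. Then
$$
\mu_i\Lambda(\beta_i,R_i)-x^2\beta_i=\frac{\mu_iR_i+x^2-\mu_iR_i/v-x^2v}{R_i-1}\le\frac{\big(\sqrt{\mu_iR_i}-x\big)_+^2}{R_i-1}.
$$
Equality holds at $v=\max\{1,\sqrt{\mu_iR_i}/x\}$, which is (3). Summing over $i$ and using $\sum_i\beta_i=1$ shows that the expression in braces in (2) bounds the inner maximum in (1), for every $x>0$.

The sum of the frequencies in (3) is continuous in $x$. It tends to infinity as $x\to0$ and decreases strictly until it reaches zero. It therefore equals one at a unique $x$, and at that $x$ the bound is attained. ∎

### A.6 Proof of Corollary 1

Throughout, $\log R_i(n)=n\gamma_i-\log\overline r_i$ for $n\geq 1$, and implied constants do not depend on $M$.

*Achievability.* Put $E=(M-N)/D$. If $D$ equals its first term, take $\beta$ uniform and $n_i=\lceil E/\gamma_i\rceil$. Otherwise take $n_1=1$ and, for $i\ge2$, take $n_i=\lceil2E/\gamma_i\rceil$ and $\beta_i=e^{-E}/N$. In both cases $\sum_in_i\le M$ and $1-\Lambda(\beta_i,R_i)=O(e^{-E})$ for every $i$.

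*Converse.* Now write $1-V(M)=e^{-E}$ and let $(n,\beta)$ be optimal in (1). By the first part, $E\to\infty$. For large $M$, every $\beta_i$ thus lies in $(0,1)$ and $(1-\beta_i)/(\beta_iR_i)=O(e^{-E})$. Hence
$$
n_i\gamma_i\ge E+\log\frac{1-\beta_i}{\beta_i}-O(1).
$$
Let $j$ maximize $\beta_j$ and write $1-\beta_j=e^{-t}$, where $t\geq0$. Then $(1-\beta_j)/\beta_j\ge e^{-t}$. For $i\ne j$ we have $\beta_i\le\min\{1/2,e^{-t}\}$, so $(1-\beta_i)/\beta_i\ge e^t/2$. It follows that
$$
M\ge\frac{(E-t)_+}{\gamma_j}+\sum_{i\ne j}\frac{E+t}{\gamma_i}-O(1).
$$
The right side is smallest at $t=0$ or $t=E$. In either case it is at least $DE-O(1)$. ∎

### A.7 Proof of Corollary 2

We have $\Lambda(\beta_i,R_i)\le\min\{1,\beta_ie^{\gamma n_i}\}$. Fix $\eta\in(0,1)$. The arms with $\gamma n_i\le(1-\eta)\log M$ contribute at most $M^{1-\eta}$ in total to $NV(M)$. There are at most $\gamma M/((1-\eta)\log M)$ other arms, and each contributes at most one. Letting $M\to\infty$ and then $\eta\to0$ gives the upper bound.

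For the lower bound, give $n=\lceil(\log M)/\gamma\rceil$ states to each of $K=\lfloor M/n\rfloor\le N$ arms, with equal null frequencies. Then $R\ge M/\overline r$ and $K=o(M)$. The hit rate $R/(R+K-1)$ of each of these arms therefore tends to one. ∎

### A.8 Proof of Lemma 3

We use two classical facts about a connected network on $m$ vertices with conductances $C_{st}$.

- **Dirichlet's principle:** $1/\Omega_{st}$ is the minimum of $\mathcal E(g)=\sum_{\{u,v\}}C_{uv}(g_u-g_v)^2$ over all $g$ with $g_s=1$ and $g_t=0$.
- **Foster's (1949) theorem:** $\sum_{\{s,t\}}C_{st}\Omega_{st}=m-1$.

With $C_{st}=(F_{st}+F_{ts})/2$, Foster's theorem gives $\sum_{s\neq t}\kappa_{st}=2(m-1)$.

Define the operators
$$
(\mathcal Dh)_s=\sum_{t\neq s}F_{st}(h_s-h_t),\qquad(\mathcal D^*g)_t=\sum_{s\neq t}F_{st}(g_t-g_s).
$$
By stationarity, the flow into each state equals the flow out of it. Consequently, the entries of $\mathcal Dh$ sum to zero, as do those of $\mathcal D^*g$. Moreover,
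$$
\langle g,\mathcal Dh\rangle=\langle\mathcal D^*g,h\rangle,\qquad\langle g,\mathcal Dg\rangle=\mathcal E(g).
$$

*Step 1: if the positive entries of $\mathcal Dh$ sum to $c$, then $|h_s-h_t|\le c\,\Omega_{st}$ for all $s\neq t$.*

This step uses the familiar comparison of a chain with its symmetrization (Tetali, 1994; Gaudillière and Landim, 2014). Let $g$ be the probability that the time-reversed chain hits $s$ before $t$. Then $0\le g\le1$, $g_s=1$, $g_t=0$, and $\mathcal D^*g$ vanishes outside $\{s,t\}$. Hence $(\mathcal D^*g)_s=-(\mathcal D^*g)_t=\mathcal E(g)$, and
$$
\mathcal E(g)\,|h_s-h_t|=|\langle g,\mathcal Dh\rangle|\le c .
$$
The inequality holds because $0\le g\le 1$ and the positive and negative parts of $\mathcal Dh$ each have mass $c$. Dirichlet's principle gives $\mathcal E(g)\ge1/\Omega_{st}$, which proves the claim.

*Step 2: a bound at each level of $f$.*

We may assume that $f$ is not constant. Let $o$ be a state that minimizes $f$. Fix $z\in(f_o,\max f]$ and put $A=\{s:f_s\ge z\}$. Let $h$ be the probability that $P$ hits $A$ before $o$.

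Then $\mathcal Dh$ is nonnegative on $A$, with total mass $c=\mathcal E(h)>0$. It equals $-c$ at $o$ and vanishes elsewhere. With $\tilde f_s=\min\{f_s,z\}$, we obtain
$$
c\,(z-f_o)=\langle\tilde f,\mathcal Dh\rangle=\sum_{s\neq t}F_{st}\tilde f_s\,(h_s-h_t).
$$
The stationary flows of $P'$ are $F_{st}f_sa_{st}$. They also balance at every state, so $\sum_{s\neq t}F_{st}f_sa_{st}(h_s-h_t)=0$. Subtracting gives
$$
c\,(z-f_o)=\sum_{s\neq t}F_{st}\,(\tilde f_s-f_sa_{st})(h_s-h_t).
$$
If $s\in A$, then $\tilde f_s=z$ and $h_s-h_t\ge0$. If $s\notin A$, then $\tilde f_s=f_s$. Each summand is therefore at most $F_{st}\,\chi_{st}(z)\,|h_s-h_t|$, where
$$
\chi_{st}(z)=\begin{cases}(z-f_sa_{st})_+,&z\le f_s,\\ f_s\,|1-a_{st}|,&z>f_s.\end{cases}
$$
Applying Step 1 and dividing by $c$ yields
$$
\min\{z,\max f\}-f_o\le\sum_{s\neq t}\kappa_{st}\,\chi_{st}(z).\tag{6}
$$
Each $\chi_{st}$ is nondecreasing in $z$, so (6) also holds for $z>\max f$.

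*Step 3: integration over levels.*

Integrate (6) against $dz/z^2$ over $(f_o,\infty)$. The left side gives $\log(\max f/f_o)$. On the right side, write $a=a_{st}$. The range $z>f_s$ contributes $|1-a|$. The range $z\le f_s$ contributes nothing if $a\ge1$. If $a<1$, it contributes at most
$$
\int_{af_s}^{f_s}\frac{z-af_s}{z^2}\,dz=-\log a-(1-a).
$$
In both cases the total is at most $\varphi(a)$. ∎

### A.9 Proof of Proposition 2

Consider an irreducible machine with $m\le M$ states, and let $\kappa$ be the weights of its null chain $P$. For $s\neq t$ with $P_{st}>0$, define
$$
\sigma_{st}(i)=\frac{\alpha(i\mid s)\sum_yb_i(y)\,\tau(t\mid s,i,y)}{P_{st}} .
$$
This is the share of the transition that is due to arm $i$, so $\sum_i\sigma_{st}(i)=1$. Set
$$
n_i=\frac12\sum_{s\neq t}\kappa_{st}\,\sigma_{st}(i).
$$
By Lemma 3, $\sum_in_i=m-1$.

Under $\omega=i$, the transition from $s$ to $t$ is multiplied by $a_{st}=1-\sigma_{st}(i)+\sigma_{st}(i)\,r$ for some $r\in[\underline r_i,\overline r_i]$. The function $\varphi$ is convex and $\varphi(1)=0$, so $\varphi(a_{st})\le\sigma_{st}(i)\,\varphi_i$.

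Lemma 3 now shows that $f=\nu^i/\nu$ satisfies $\max f/\min f\le e^{2\varphi_in_i}$. Finally, $\pi_i\le\beta_i\max f$ and $1-\pi_i\ge(1-\beta_i)\min f$. Together these give (4) with $R=e^{2\varphi_in_i}$. ∎

### A.10 Proof of Proposition 3

For all $i,j$ we have $P^i\le\ell P^j$ entrywise, since no arm is good in both of two distinct worlds. Fix $i$ and put
$$
G^i_s=\frac{\nu^i_s}{\sum_{j\ne i}\nu^j_s}.
$$
For a nonempty proper set of states $U$, let $\Phi>0$ be the stationary flow out of $U$, summed over the worlds $j\ne i$. It equals the corresponding flow into $U$. In world $i$, the flow out of $U$ is at least $\ell^{-1}\Phi\min_UG^i$, and the flow into $U$ is at most $\ell\,\Phi\max_{U^c}G^i$. These two flows are equal, so
$$
\min_UG^i\le\ell^2\max_{U^c}G^i .
$$
When the values of $G^i$ are sorted, consecutive values thus differ by a factor of at most $\ell^2$. Some state has $G^i_s\le1$. Hence $\max G^i\le\ell^{2k_i}$, where $k_i$ is the number of states with $G^i_s>1$.

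The sets $\{s:G^i_s>1\}$ are disjoint across $i$, so $k_i\le M/N$ for some $i$. For this $i$,
$$
\pi_i\le\ell^{2M/N}\sum_{j\ne i}\sum_s\nu^j_s\,\alpha(i\mid s)\le\ell^{2M/N}\sum_{j\ne i}(1-\pi_j).
$$
Therefore $\sum_j(1-\pi_j)\ge1-\pi_i+\ell^{-2M/N}\pi_i\ge\ell^{-2M/N}$, which proves the bound.

If $\overline r\,\underline r=1$, then $2\log\ell=\gamma$. Corollary 1 gives $1-V(M)$ the rate $\gamma/N$, and $\overline V\geq V$ completes the proof. ∎

### A.11 Proof of Theorem 2

Write $w=w_N$.

*Lower bound.* Put $\Delta=\varepsilon(1+w)/w$. If $\Delta\ge1$, the stated bound is at most one and there is nothing to prove. Otherwise, consider the $N$ Bernoulli environments in which one arm has mean $(1+\Delta)/2$ and the others have mean $(1-\Delta)/2$. Here
$$
\overline r=\frac1{\underline r}=\frac{1+\Delta}{1-\Delta},\qquad\varphi_i=\frac{2\Delta}{1-\Delta}.
$$
Suppose a machine with $M$ states has regret at most $\varepsilon$ in each of these environments. Then $\Delta(1-\pi_i)\le\varepsilon$, so $\pi_i\ge1/(1+w)$ for all $i$.

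Take $\beta$ and $n$ from Proposition 2. Every $\beta_i$ is positive because every $\pi_i$ is, and so every $\beta_i$ lies in $(0,1)$. Comparing odds gives
$$
\frac1w\le e^{2\varphi_in_i}\,\frac{\beta_i}{1-\beta_i}\qquad\text{for all }i.
$$
By the inequality of arithmetic and geometric means, $1-\beta_i\ge(N-1)\prod_{j\ne i}\beta_j^{1/(N-1)}$. Hence $\prod_i\beta_i/(1-\beta_i)\le(N-1)^{-N}$. Multiplying the $N$ odds inequalities and taking logarithms, we obtain
$$
\frac{4\Delta}{1-\Delta}\,(M-1)\ \ge\ N\log\frac{N-1}{w}\ =\ N(1+w).
$$
Substituting for $\Delta$ gives $M-1\ge Nw/(4\varepsilon)-N(1+w)/4$.

*Upper bound.* Let $n=\lfloor w/(4\varepsilon)\rfloor+2$, so that $4n-3>w/\varepsilon$. Fix $\eta\in(0,1/2)$ with
$$
\frac{w}{(1-2\eta)(4n-3)}<\varepsilon .
$$
Use a column machine with $n$ states per arm and uniform $\psi$. It treats a reward $y$ as the upward signal with probability $\eta+(1-2\eta)y$, and as the downward signal otherwise. An arm with mean $p_i$ then produces the upward signal with probability $q_i=\eta+(1-2\eta)p_i\in[\eta,1-\eta]$.

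By (5), as $\delta\to0$ the arm frequencies converge to probabilities proportional to $e^{H(q_i)}$, where
$$
H(q)=(n-1)\log q-n\log(1-q).
$$
The convergence is uniform over environments, because the $q_i$ stay in $[\eta,1-\eta]$. By the Cauchy–Schwarz inequality,
$$
H'(q)=\frac{n-1}{q}+\frac{n}{1-q}\ge\big(\sqrt{n-1}+\sqrt n\big)^2\ge4n-3 .
$$
Let $j$ be a best arm and put $z_i=H(q_j)-H(q_i)$. Then $z_i\ge(4n-3)(1-2\eta)(p_j-p_i)$, so the limiting regret is at most
$$
\frac1{(1-2\eta)(4n-3)}\cdot\frac{\sum_iz_ie^{-z_i}}{\sum_ie^{-z_i}} .
$$
For every real $z$ we have $(z-w)e^{-z}\le e^{-1-w}=w/(N-1)$. Since $z_j=0$, it follows that
$$
\sum_i(z_i-w)e^{-z_i}\le-w+(N-1)\,\frac{w}{N-1}=0 .
$$
The second factor in the regret bound is thus at most $w$. For small enough $\delta$, the regret is below $\varepsilon$ in every environment. The machine has $Nn\le Nw/(4\varepsilon)+2N$ states. ∎
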